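\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\WP}{\mathsf{WP}}
\newcommand{\GWP}{\mathsf{GWP}}
\newcommand{\HC}{\widehat{\Gamma}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\title{The generalised word problem for relatively quasiconvex subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every relatively quasiconvex subgroup of a finitely generated
group hyperbolic relative to virtually nilpotent subgroups has real-time
generalised word problem. For arbitrary parabolic subgroups $P_i$, we show
that a relatively quasiconvex subgroup $H$ has tidy real-time generalised word
problem if and only if every intersection $P_i\cap H^g$ has this property in
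$P_i$, and likewise for on-line linear time.

We also show that a hyperbolic group is virtually free if some quasiconvex
subgroup of infinite index has context-free generalised word problem. These
results settle two conjectures of Ciobanu, Holt and Rees.
\end{abstract}

\section{Introduction}

For a subgroup $H$ of a group $G$ with finite generating set $X$, the
\emph{generalised word problem} $\GWP(G,H)$ is the language of words over $X$
that represent elements of $H$. The \emph{word problem} is
$\WP(G)=\GWP(G,\{1\})$. None of the properties of these languages considered
here depends on $X$. Generating sets are closed under inversion, and
$H^g=g^{-1}Hg$.

The word problem is known to be a \emph{real-time} language for hyperbolic
groups \cite{Holt}, and for nilpotent and geometrically finite hyperbolic
groups \cite{HR}. Ciobanu, Holt and Rees \cite{CHR} proved that $\GWP(G,H)$ is
real-time when $G$ is hyperbolic relative to virtually abelian subgroups and
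$H$ is one of those subgroups. Their argument uses the extended Dehn
algorithms of Goodman and Shapiro \cite{GS} and, as they point out, does not
reach virtually nilpotent parabolics. We enlarge the class of groups and the
class of subgroups at the same time.

\begin{theorem}\label{thm:nil}
Let $G$ be finitely generated and hyperbolic relative to virtually nilpotent
subgroups, and let $H$ be any relatively quasiconvex subgroup of $G$. Then
$\GWP(G,H)$ is a real-time language.
\end{theorem}

Parabolic subgroups are relatively quasiconvex, as are all finitely generated
undistorted subgroups \cite[Theorem 1.5]{Hruska}. Relative quasiconvexity
cannot be omitted, since a finitely generated subgroup of a hyperbolic group
can have unsolvable membership problem \cite{Rips}.

Taking the parabolic subgroups to be trivial gives the following statement. It
was conjectured in \cite{CHR}, and proved there when $H$ is almost malnormal
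or when $|C_G(h):C_H(h)|$ is finite for all $1\ne h\in H$.

\begin{corollary}\label{cor:hyp}
Every quasiconvex subgroup of a hyperbolic group has real-time generalised
word problem.
\end{corollary}

We derive Theorem~\ref{thm:nil} from a result about arbitrary parabolic
subgroups. A real-time machine is \emph{tidy} if only a bounded amount of
information remains in its memory whenever it accepts. The notion comes from
earlier work on real-time word problems, where it is used to deal with free
products; see \cite{HR,HRo}. A language is \emph{on-line linear-time} if some
linear-time machine decides each prefix of its input before reading further.
Precise definitions are in Section~\ref{sec:machines}. The class of real-time
languages lies between these two classes.

\begin{theorem}\label{thm:main}
Let $G$ be finitely generated and hyperbolic relative to $\{P_i:i\in I\}$, and
let $H\le G$ be relatively quasiconvex. Then
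\[
\GWP(G,H)\in\F\iff \GWP(P_i,P_i\cap H^g)\in\F
\ \text{ for all } i\in I,\ g\in G
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\F$ is the class of tidy real-time languages;
\item[(ii)] $\F$ is the class of on-line linear-time languages;
\item[(iii)] $\F$ is the class of real-time languages, and every $\WP(P_i)$ is
tidy real-time.
\end{itemize}
\end{theorem}

In (i) and (ii) there is no hypothesis on the $P_i$, and $H$ need not be
finitely generated. We have not been able to remove the extra hypothesis from
(iii). A counterexample to that stronger statement would produce a group whose
word problem is real-time but not tidy real-time, and we know of no such group.

The machines that we obtain for Theorem~\ref{thm:nil} and
Corollary~\ref{cor:hyp} are tidy. Here are two further consequences.

\begin{corollary}\label{cor:par}
Let $G$ be finitely generated and hyperbolic relative to $\{P_i:i\in I\}$.
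Then $\WP(G)$ is tidy real-time if and only if every $\WP(P_i)$ is, and in
that case so is every $\GWP(G,P_i)$.
\end{corollary}

This allows parabolics such as $F_2\times F_2$, which have no extended Dehn
algorithm at all \cite{GS}.

\begin{corollary}\label{cor:all}
If $G$ is a limit group or a lattice in $\mathrm{PSL}_2(\mathbb C)$, then
$\GWP(G,H)$ is real-time for every finitely generated $H\le G$.
\end{corollary}

Besides \cite{CHR}, the closest earlier results that we know are these.
Membership in a quasiconvex subgroup of a hyperbolic group is decidable in
linear time \cite{KMSS,SZ}. Kharlampovich and Weil \cite{KW} prove that
membership in relatively quasiconvex subgroups is decidable, without a time
bound, under hypotheses that cover abelian parabolics. Sisto and Zbinden
\cite{SZ} pass from arbitrary (off-line) word problem algorithms for the
factors of a free product to one for the product, at the cost of a logarithmic
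factor.

Our last result concerns context-free languages. It was proved in \cite{CHR}
for quasiconvex subgroups of infinite index satisfying the above condition on
centralisers, and that condition was conjectured to be superfluous.

\begin{theorem}\label{thm:cf}
Let $G$ be hyperbolic and let $H$ be a subgroup whose limit set is a proper
subset of $\partial G$; for example, $H$ may be any quasiconvex subgroup of
infinite index. If $\GWP(G,H)$ is context-free, then $G$ is virtually free.
\end{theorem}

Section~\ref{sec:relhyp} collects the facts about relatively hyperbolic groups
that we use, and Section~\ref{sec:qc} contains the geometric estimates for
$H$. Section~\ref{sec:machines} describes our machines and gives a criterion
for real-time recognition. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, Theorem~\ref{thm:nil} and the corollaries in
Section~\ref{sec:nil}, and Theorem~\ref{thm:cf} in Section~\ref{sec:cf}.

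\section{Relatively hyperbolic groups}\label{sec:relhyp}

Let $G$ be finitely generated and hyperbolic relative to $\{P_i:i\in I\}$ in
the sense of \cite{Osin}. By adjoining the trivial subgroup if necessary, we
assume that $I\ne\emptyset$. The set $I$ is finite, each $P_i$ is finitely
generated, and $P_i\cap P_j^g$ is finite unless $i=j$ and $g\in P_i$
\cite[Corollary 2.48, Propositions 2.29 and 2.36]{Osin}.

Choose a finite generating set $X\subseteq G\setminus\{1\}$ such that
$X\cap P_i$ generates $P_i$ for each $i$, and $P_i\cap P_j\subseteq X\cup\{1\}$
for $i\ne j$. Put
\[ A=X\cup\bigcup_{i\in I}(P_i\setminus\{1\})\subseteq G, \]
and let $\HC$ be the Cayley graph of $G$ over $A$. We write $|g|$ and $d$ for
length and distance with respect to $X$, and $\widehat d$ for distance in
$\HC$. The number of letters in a word $w$, or of edges in a path $w$, is
$\ell(w)$.

An edge of $\HC$ is \emph{parabolic} if its label is not in $X$. The label then
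lies in exactly one $P_i$, and the \emph{coset} of the edge is the left coset
of $P_i$ containing its ends. A parabolic edge of a closed path is
\emph{isolated} if no other parabolic edge of the path has the same coset. A
path \emph{vertex-backtracks} if some subpath of length greater than $1$
represents an element of some $P_i$.

\begin{property}[{\cite[Theorems 3.26 and 3.23, Lemma 2.27]{Osin}}]
\label{prop:osin}
\leavevmode
\begin{itemize}
\item[(a)] There is $\nu$ such that each vertex on one side of a geodesic
triangle in $\HC$ is within $d$-distance $\nu$ of a vertex on another side.
\item[(b)] Given $\lambda,c$, there is $\epsilon$ such that each vertex of a
$(\lambda,c)$-quasigeodesic in $\HC$ without vertex-backtracking is within
$d$-distance $\epsilon$ of a vertex of any geodesic in $\HC$ with the same ends.
\item[(c)] There is $L\ge1$ such that the label $y$ of an isolated parabolic
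edge of a closed path $q$ in $\HC$ satisfies $|y|\le L\,\ell(q)$.
\end{itemize}
\end{property}

Part (b) is part of the Bounded Coset Penetration Property. Part (c) is Osin's
bound on isolated components, combined with the linear relative isoperimetric
inequality. As in \cite{CHR}, our rewriting rules come from a theorem of
Antol\'in and Ciobanu.

\begin{property}[{\cite[Theorem 5.2]{AC}}]\label{prop:AC}
There are $\lambda\ge1$, $c\ge0$ and a finite set $\Psi$ of non-geodesic words
over $A$ such that every $2$-local geodesic word over $A$ with no subword in
$\Psi$ labels a $(\lambda,c)$-quasigeodesic without vertex-backtracking.
\end{property}

Only finitely many non-geodesic words $yz$, with $y,z\in A$, have letters that
do not lie in a common $P_i$. Indeed, if $yz=1$ then $y,z\in X$. Otherwise
$yz=t\in A$. If $y\in P_i\setminus X$, then neither $z$ nor $t$ is in $P_i$, so
the edge labelled $y$ is isolated in the triangle $yzt^{-1}$ and $|y|\le3L$.
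The same holds for $z$. We add these finitely many words to $\Psi$.

For each $u\in\Psi$ fix a shorter word $\bar u$ over $A$ representing the same
element. Now enlarge $X$ by the letters of all the words $u$ and $\bar u$, and
their inverses. This changes neither $A$ nor $\HC$. From here on $X$ denotes
the enlarged set, and $\nu,\epsilon,L$ are integers chosen for it, with
$\lambda,c$ as in Property~\ref{prop:AC}.

Call a word over $A$ \emph{reduced} if it has no subword in $\Psi$ and no two
adjacent letters in a common $P_i$. A reduced word is a $2$-local geodesic, so
it labels a $(\lambda,c)$-quasigeodesic without vertex-backtracking. In
particular the vertices of this path are distinct, and so are the cosets of its
parabolic edges.

\section{Relatively quasiconvex subgroups}\label{sec:qc}

A subgroup $H\le G$ is \emph{relatively quasiconvex} if there is an integer
$\sigma\ge0$ such that every vertex of every geodesic in $\HC$ with ends in $H$
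is within $d$-distance $\sigma$ of $H$. This does not depend on $X$; see
\cite{Osin,Hruska}. Fix such $H$ and $\sigma$, and put
\[ \rho=\sigma+\epsilon+2\nu,\qquad F=\{g\in G:|g|\le\rho\},\qquad f=\#F,
\qquad \Omega=\bigcup_{i\in I}HFP_i. \]
Thus $\Omega$ is the union of the parabolic cosets that come within distance
$\rho$ of $H$; it is a version of the saturation of Dru\c tu and Sapir
\cite{DS}. It contains $HF$ and satisfies $H\Omega=\Omega$. It also contains
the coset of every parabolic edge of a geodesic with ends in $H$.

The next lemma says that a reduced path that leaves $\Omega$ moves away from
$H$ at a definite rate, and can come back to $\Omega$ in only finitely many
ways.

\begin{lemma}\label{lem:geom}
There is an integer $M\ge1$ with the following property. Let $a\in F$ and
$p\in P_i$, and let $\omega=y_1\cdots y_n$ be a non-empty reduced word. Let
$\gamma$ be the path with vertices $g_k=apy_1\cdots y_k$ $(0\le k\le n)$, and
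suppose that $g_1,\dots,g_{n-1}\notin\Omega$.
\begin{itemize}
\item[(i)] We have $n\le f\,(\widehat d(H,g_n)+\rho+3)+1$.
\item[(ii)] Suppose also that $g_n\in\Omega$, that $\omega$ is not a single
letter from $P_i$, and that either $y_n\in X$ or the coset of the last edge of
$\gamma$ is not contained in $\Omega$. Then $n$, $d(H,ap)$ and all $|y_k|$ are
at most $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $h\in H$ with $\widehat d(h,g_n)=m:=\widehat d(H,g_n)$, and consider
a geodesic quadrilateral in $\HC$ with corners $g_0,1,h,g_n$. By
Property~\ref{prop:osin}(b) and two applications of (a), each $g_k$ is within
$d$-distance $\epsilon+2\nu$ of a vertex on $[g_0,1]$, $[1,h]$ or $[h,g_n]$.
If that vertex is on $[1,h]$, then $g_k\in HF\subseteq\Omega$. The other two
sides have at most $\rho+2$ and $m+1$ vertices respectively. As
$g_1,\dots,g_{n-1}$ are distinct and outside $\Omega$, we obtain
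$n-1\le f(m+\rho+3)$.

(ii) Write $g_n=ha'p'$ with $h\in H$, $a'\in F$ and $p'\in P_j$. Then
$\widehat d(H,g_n)\le\rho+1$, so $n\le n_0:=f(2\rho+4)+1$ by (i). Form a closed
path $q$ by following in turn
\begin{itemize}
\item an $X$-geodesic from $1$ to $a$, and the edge from $a$ to $g_0$;
\item the path $\gamma$;
\item the edge $e$ from $g_n$ to $ha'$, and an $X$-geodesic from $ha'$ to $h$;
\item a geodesic $\alpha$ in $\HC$ from $h$ to $1$.
\end{itemize}
Either of the two single edges is omitted if its ends coincide. Since $\alpha$
is no longer than the rest of $q$, we have
$\ell(q)\le\ell_0:=2(n_0+2\rho+2)$.

The coset of every parabolic edge of $q$ outside $\gamma$ is contained in
$\Omega$. The parabolic edges of $\gamma$ have distinct cosets, none of which
is contained in $\Omega$: for the last edge this is a hypothesis, and the other
edges end outside $\Omega$. So these edges are isolated, and
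$|y_k|\le L\ell_0$ for all $k$.

It remains to bound $d(H,g_0)$. The word $\omega$ does not represent an element
of $P_i$, by hypothesis if $n=1$ and because $\omega$ is reduced if $n>1$. Hence
$g_n\notin aP_i$. Let $v$ be the first vertex of $\alpha$ in $aP_i$ if there is
one, and otherwise let $v=a$. In both cases $d(H,v)\le\rho$, so we may assume
that $v\ne g_0$. Replace the part of $q$ that runs from $v$ through $1$ and $a$
to $g_0$ (just the edge from $a$ to $g_0$ in the second case) by the single
edge from $v$ to $g_0$.

If this edge is parabolic then its coset is $aP_i$, and it is isolated in the
new closed path. Indeed, $e$ and the remaining edges of $\alpha$ each have an
end outside $aP_i$, and the cosets arising from $\gamma$ are not contained in
$\Omega$. Thus $d(v,g_0)\le L\ell_0$, and we may take $M=L\ell_0+\rho$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $g\notin\Omega$, then $P_j\cap H^g$ is finite for every $j\in I$.
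\end{lemma}

\begin{proof}
Let $p\in P_j\cap H^g$ with $p\notin X\cup\{1\}$, and put $h=gpg^{-1}\in H$.
Follow an $X$-geodesic from $1$ to $g$, the edge from $g$ to $gp=hg$, an
$X$-geodesic from $hg$ to $h$, and a geodesic in $\HC$ from $h$ to $1$. This
closed path has length at most $4|g|+2$. The edge labelled $p$ is isolated,
because $gP_j\not\subseteq\Omega$. Hence $|p|\le L(4|g|+2)$.
\end{proof}

\section{On-line and real-time machines}\label{sec:machines}

Our machines are deterministic, with a finite control and finitely many
pushdown stacks. Since a tape can be represented by two stacks, this is the
multitape Turing machine model. All our machines are \emph{on-line}: after
reading a letter the machine performs finitely many steps, announces whether it
accepts the word read so far, and waits for the next letter.

Such a machine is \emph{linear-time} if it performs $O(n)$ steps in total on
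words of length $n$. It is \emph{real-time} if it performs a bounded number of
steps for each letter. By the speed-up theorem, this defines the same languages
as allowing one step of a Turing machine for each letter \cite{HS,Rosenberg}.
It is \emph{tidy} if the heights of its stacks at the moments when it accepts
are bounded.

We use two simple observations about a machine for $\GWP(G,H)$ that has read a
word $w$.
\begin{itemize}
\item[(P)] Given a fixed word $z$, we can test whether $Hw=Hz$ by feeding the
machine $z^{-1}$, noting its answer, and then feeding it $z$. This does not
change the group element that has been read. We call it a \emph{probe}.
\item[(T)] If the machine is tidy and real-time, then its stack heights are
bounded as $Hw$ ranges over any finite set of cosets. This is because a bounded
number of further letters, and hence of steps, leads to acceptance.
\end{itemize}

\begin{lemma}\label{lem:closure}
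Let $\F$ be one of the three classes in Theorem~\ref{thm:main}, let $G$ be any
finitely generated group, and let $H,H'\le G$.
\begin{itemize}
\item[(a)] If $\GWP(G,H)\in\F$, then $\GWP(P,P\cap H^g)\in\F$ for every
$g\in G$ and every finitely generated $P\le G$, over any finite generating set.
\item[(b)] If $\GWP(G,H),\GWP(G,H')\in\F$, then $\GWP(G,H\cap H')\in\F$.
\item[(c)] Let $G_0\le G$ and $H_0\le H\cap G_0$, with $|G:G_0|$ and $|H:H_0|$
finite. If $\GWP(G_0,H_0)\in\F$, then $\GWP(G,H)\in\F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), first feed the given machine a word for $g$. Then feed it a fixed word
for each input letter, and probe for the coset $Hg$. This works because
$w\in H^g$ if and only if $Hgw=Hg$. For (b), run the two machines side by side.

For (c), let $T$ and $S$ be right transversals of $G_0$ in $G$ and of $H_0$ in
$H$. The finite control rewrites the input $w$ as $vt$, with $t\in T$ and $v$ a
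word in Schreier generators of $G_0$, and feeds $v$ to the given machine as it
is produced. Then $w\in H$ if and only if $H_0v=H_0st^{-1}$ for some $s\in S$
with $st^{-1}\in G_0$, which is decided by a bounded number of probes.

Tidiness is preserved in (b) by definition, and in (a) and (c) by (T).
\end{proof}

The following criterion is a form of Galil's predictability principle
\cite{Galil}. It takes the place of \cite[Theorem 4.1]{HR}, which is used in
\cite{CHR} and exploits the same freedom to lag behind the input.

\begin{proposition}\label{prop:rt}
Let $\mathcal M$ be an on-line machine accepting a language $\mathcal L$.
Suppose that there is $C$ such that, whenever $wu\in\mathcal L$, the machine
spends at most $C\ell(u)$ steps on the letters of the suffix $u$. Then
$\mathcal L$ is accepted by a real-time machine, which is tidy if $\mathcal M$
is.
\end{proposition}

\begin{proof}
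The new machine has three extra stacks, two inboxes and an outbox. It pushes
each input letter onto the current inbox and then performs $C'$ steps of a
background process. That process runs $\mathcal M$, supplying it with letters
from the outbox. When $\mathcal M$ needs a letter, the outbox is empty and the
current inbox is not, the inboxes exchange roles and the old one is emptied
into the outbox. So $\mathcal M$ receives the letters in the correct order, at
an extra cost of at most some constant $C_0$ steps per letter. We take
$C'>C+C_0$.

Say that the machine has \emph{caught up} if the three extra stacks are empty
and $\mathcal M$ is waiting; the background process is idle only then. The new
machine accepts when it has caught up and $\mathcal M$ accepts. So it accepts
only words of $\mathcal L$, and it is tidy if $\mathcal M$ is.

Conversely, write a non-empty word of $\mathcal L$ as $wu$, where $w$ is the
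longest proper prefix after which the machine had caught up. If it has not
caught up after $wu$, then it has spent $C'\ell(u)$ background steps on the
letters of $u$ without finishing. But only $(C+C_0)\ell(u)$ are needed. Hence
$wu$ is accepted.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

The implication from left to right is Lemma~\ref{lem:closure}(a). Assume, then,
that every $\GWP(P_i,P_i\cap H^g)$ is in $\F$. We use the notation of
Sections~\ref{sec:relhyp} and~\ref{sec:qc}. The algorithm is a version of
Dehn's algorithm in which a long parabolic letter is held, not as a word, but
as a suspended computation in a parabolic subgroup.

Let $N=\bigcap_{g\in G}H^g$ be the core of $H$. We first choose subgroups
$N_j\le P_j\cap N$. In case (iii), put $N_j=\{1\}$. In cases (i) and (ii), put
$N_j=P_j\cap N$. If $\Omega\ne G$, then by Lemma~\ref{lem:finite} one of the
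groups $P_j\cap H^g$ is finite, so $P_j\cap N$ is the intersection of finitely
many of them. Hence $\GWP(P_j,P_j\cap N)\in\F$ by Lemma~\ref{lem:closure}(b).

So if $\Omega\neq G$ we have machines $\mathcal N_j$ for $\GWP(P_j,N_j)$, which
are tidy real-time in cases (i) and (iii) and linear-time in case (ii). If
$\Omega=G$, these machines will never be called. For $a\in F$ and $i\in I$, we
also fix a machine $\mathcal M_{a,i}$ of the type given by $\F$ for
$\GWP(P_i,P_i\cap H^a)$. All these machines read words over the relevant set
$X\cap P_i$.

\medskip\noindent\textbf{The algorithm.}
A \emph{position} is a tuple $(a,i,p;\omega)$ with $a\in F$, $i\in I$,
$p\in P_i$ and $\omega\in A^*$. Its \emph{value} is the coset $Hap\omega$. It
is \emph{stable} if $\omega$ is reduced and $ap\omega'\notin\Omega$ for every
non-empty prefix $\omega'$ of $\omega$. Replacing $\omega$ by a prefix preserves
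stability.

The algorithm maintains a stable position and a \emph{pending word}
$\pi\in X^*$ such that $Hap\omega\pi=Hw$, where $w$ is the input read so far.
It starts with $a=p=1$, any $i$, and $\omega,\pi$ empty. On reading a letter,
it sets $\pi$ equal to that letter and performs \emph{rounds} until $\pi$ is
empty. In a round, it removes the first letter $x$ of $\pi$ and applies the
first of the following rules that fits.
\begin{itemize}
\item[(1)] If $\omega$ is empty and $x\in P_i$, replace $p$ by $px$.
\item[(2)] If $\omega=\omega'y$ with $y,x\in P_j$ for some $j$, take the first
such $j$, and let $z$ be a shortest element of $N_jyx$ (ties being broken by a
fixed ordering).
\begin{itemize}
\item If $z=1$, replace $\omega$ by $\omega'$.
\item If $z\in X$, replace $\omega$ by $\omega'$ and $\pi$ by $z\pi$.
\item Otherwise replace $\omega$ by $\omega'z$ and apply the return test.
\end{itemize}
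\item[(3)] If $\omega x=\omega'u$ with $u\in\Psi$, take the shortest such $u$,
and replace $\omega$ by $\omega'$ and $\pi$ by $\bar u\pi$.
\item[(4)] Otherwise replace $\omega$ by $\omega x$ and apply the return test.
\end{itemize}
The \emph{return test} asks whether $ap\omega\in\Omega$. If so, the position is
replaced by one of the same value whose word is empty; such a position exists
by the definition of $\Omega$.

These rules preserve the coset $Hap\omega\pi$. In (2), this is because $N_j$ is
contained in $N$, which is normal in $G$ and contained in $H$.

We claim that whenever the return test is applied, all hypotheses of
Lemma~\ref{lem:geom}(ii) hold, except possibly $g_n\in\Omega$. In both (2) and
(4), the proper non-empty prefixes of the new word lead outside $\Omega$, by
stability of the old position.

In (4), the word $\omega x$ is reduced because (2) and (3) do not apply. Its
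last letter is in $X$, and it is not a single letter from $P_i$ because (1)
does not apply.

In (2), we have $z\notin X$. So $z$ occurs in no word of $\Psi$, and $P_j$ is
the only parabolic subgroup containing it. Since $\omega'y$ is reduced, it
follows that $\omega'z$ is reduced. The coset $ap\omega'P_j$ of its last edge
contains the point $ap\omega'y$, which is outside $\Omega$. In particular, if
$\omega'$ is empty then $j\ne i$, so $z\notin P_i$. This proves the claim.

It follows that every round ends in a stable position. It also follows that the
return test can succeed only if
\begin{equation}\label{eq:small}
\ell(\omega)\le M,\qquad |y|\le M\ \text{ for each letter $y$ of $\omega$},
\qquad d(H,Hap)\le M.
\end{equation}
When $\pi$ is empty, the algorithm accepts if and only if $\omega$ is empty and
$Hap=H$. This is correct, since a stable position with $\omega$ non-empty has
$ap\omega\notin\Omega$, whereas $H\subseteq\Omega$. Note that if $\Omega=G$,
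then $\omega$ is empty at the start of every round and (2) never applies.

\medskip\noindent\textbf{The number of rounds.}
Let $B\ge2$ be an upper bound for the lengths of the words in $\Psi$, and put
\[ \Phi=B\,\ell(\pi)+(B-1)\,\ell(\omega). \]
Each of (1), (2) and (4) decreases $\Phi$, and the return test does not
increase it. Rule (3) changes $\Phi$ by
\[ B(\ell(\bar u)-1)-(B-1)(\ell(u)-1)\le -B+\ell(u)-1<0. \]
Reading a letter increases $\Phi$ by $B$. So, if $\omega_w$ is the word in the
position reached after processing $w$, then processing a further word $u$ takes
at most
\begin{equation}\label{eq:rounds}
B\,\bigl(\ell(u)+\ell(\omega_w)\bigr)
\end{equation}
rounds. If $wu\in H$, then the value $Hw$ of that position is within distance
$\ell(u)$ of $H$, and Lemma~\ref{lem:geom}(i) gives
\begin{equation}\label{eq:height}
\ell(\omega_w)\le f\,(\ell(u)+\rho+3)+1.
\end{equation}

\medskip\noindent\textbf{The machine.}
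The word $\pi$ is kept on a stack with its first letter on top, and $(a,i)$ is
kept in the finite control. The element $p$ is held by a copy of
$\mathcal M_{a,i}$ that has read a word for $p$. For $p,p'\in P_i$, we have
$Hap=Hap'$ exactly when $p$ and $p'$ lie in the same right coset of
$P_i\cap H^a$. So a bounded number of probes of this copy tells us whether
$d(H,Hap)\le M$ and, if so, which coset $Hap$ is.

The word $\omega$ is kept on a \emph{main stack} with its last letter on top.
Call a letter $y$ \emph{light} if $|y|\le M$, and \emph{heavy} otherwise. There
are finitely many light letters, and each is stored as a single symbol.

A heavy letter $y\in P_j$ is held by a copy of $\mathcal N_j$ that has read a
word for an element of $N_jy$. Its entry on the main stack records $j$ and the
control state of that copy. All copies of $\mathcal N_j$ share one set of
stacks. A new copy is started by pushing onto each of these stacks a marker,
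which that copy treats as the bottom of the stack. We only ever operate on or
delete the copy belonging to the last letter of $\omega$, so the copy that we
need is always uppermost.

The rules are now carried out as follows.
\begin{itemize}
\item In (1), feed $x$ to the copy of $\mathcal M_{a,i}$.
\item In (2) with $y$ light, a finite table gives $z$. If $z$ is heavy, start a
new copy of $\mathcal N_j$ and feed it a fixed word for $z$.
\item In (2) with $y$ heavy, feed $x$ to the copy holding $y$. Probe for each
coset $N_jz'$ with $z'\in P_j$ and $|z'|\le M$. If all probes fail, then $z$ is
heavy and this copy now holds it. Otherwise the probes identify $z$, and we
\emph{erase} the copy, popping its stacks down to and including its markers.
\item Rules (3) and (4) involve only the top $B$ entries of the main stack,
since all letters of words in $\Psi$ are light.
\item For the return test, check \eqref{eq:small} by inspecting the top $M+1$
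entries of the main stack and probing the copy of $\mathcal M_{a,i}$. If
\eqref{eq:small} fails, so does the test. Otherwise a finite table gives the
outcome and, when needed, a new position $(a',i',p';\text{empty})$. In that
event clear the main stack, \emph{discard} the copy of $\mathcal M_{a,i}$, and
start a copy of $\mathcal M_{a',i'}$ on a fixed word for $p'$.
\end{itemize}
In cases (i) and (ii), a discarded copy is erased. In case (iii), we leave its
contents where they are, and start subsequent copies above new bottom markers.
The acceptance condition is checked by one further probe.

Thus, apart from erasures, each round and each acceptance check consists of a
bounded number of steps together with the feeding of a bounded number of
letters to copies of finitely many fixed machines.

\medskip\noindent\textbf{The running time.}
In case (ii), an input of length $n$ causes at most $Bn$ rounds, by
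\eqref{eq:rounds}. So $O(n)$ copies are started, and they read $O(n)$ letters
altogether. They therefore perform $O(n)$ steps. The cost of erasing a copy is
at most linear in the number of steps it has performed. So the machine is
linear-time.

In cases (i) and (iii), feeding a letter to a copy takes bounded time. A copy
is erased only if its machine is tidy, and only when the coset that it holds
lies in a fixed finite set. By (T), each erasure also takes bounded time. Hence
so does each round. By \eqref{eq:rounds} and \eqref{eq:height}, the machine
spends $O(\ell(u))$ steps on a non-empty suffix $u$ of any word
$wu\in\GWP(G,H)$. Proposition~\ref{prop:rt} shows that $\GWP(G,H)$ is
real-time.

Finally, in case (i), when the machine accepts, $\pi$ and $\omega$ are empty
and the only copy in existence is that of $\mathcal M_{a,i}$. Since $Hap=H$,
its stacks have bounded height by (T). So the machine is tidy, and the theorem
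is proved. \qed

\medskip
The argument for (iii) works equally well with $N_j=P_j\cap N$, provided that
$\GWP(P_j,N_j)=\WP(P_j/N_j)$ is tidy real-time. If all the
$\GWP(P_i,P_i\cap H^g)$ are real-time and $\Omega\neq G$, then this language is
real-time, as above. That justifies the remark following
Theorem~\ref{thm:main}.

\section{The proof of Theorem \ref{thm:nil} and the corollaries}\label{sec:nil}

Theorem~\ref{thm:nil}, with a tidy machine, follows from
Theorem~\ref{thm:main}(i) and the next proposition. The computations with
Mal'cev coordinates in its proof are standard; compare \cite{MMNV}.

\begin{proposition}\label{prop:nil}
If $P$ is finitely generated and virtually nilpotent, and $K$ is any subgroup
of $P$, then $\GWP(P,K)$ is tidy real-time.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:closure}(c), we may assume that $P$ is torsion-free and
nilpotent. Choose a Mal'cev basis $b_1,\dots,b_r$, so that the subgroups
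$P^{(k)}=\langle b_k,\dots,b_r\rangle$ form a central series with infinite
cyclic factors. Each $g\in P$ is uniquely $b_1^{g_1}\cdots b_r^{g_r}$ with
$g_k\in\mathbb Z$.

By a theorem of P.~Hall \cite{Hall}, the coordinates of $gh$ and of $g^n$ are
polynomials in $n$ and the coordinates of $g$ and $h$. Moreover
$(gh)_k-g_k-h_k$ depends only on coordinates of index less than $k$. By
induction on $k$, it follows that each $|g_k|$ is bounded by a polynomial in
the word length of $g$. We write coordinates in binary, so products can be
computed in time polynomial in the number of bits.

Let $m_k\ge0$ generate the group of $k$-th coordinates of elements of
$K\cap P^{(k)}$, and choose $c_k\in K\cap P^{(k)}$ with $k$-th coordinate
$m_k$. Call $g$ \emph{normal} if $0\le g_k<m_k$ whenever $m_k>0$. Left
multiplication by $c\in P^{(k)}$ fixes the first $k-1$ coordinates and adds the
$k$-th coordinate of $c$ to the $k$-th. So multiplying $g$ on the left by
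suitable powers of $c_1,\dots,c_r$ in turn produces a normal element of $Kg$.

This normal element is unique. Indeed, if $1\ne c\in K$ and
$c\in P^{(k)}\setminus P^{(k+1)}$, then $m_k>0$, and the $k$-th coordinates of
$g$ and $cg$ differ by a non-zero multiple of $m_k$.

The list of coordinates of the normal element is the \emph{code} of $Kg$. It is
computed from the coordinates of $g$ in polynomial time, and its entries are
polynomially bounded in those of $g$. Apply this to a shortest element of the
coset, of length $D=d(K,Kg)$. We find an integer constant $\kappa$ such that
the length $s$ of the code is at most $\kappa\log_2(D+2)$. Put
$j=\max(0,\lfloor s/\kappa\rfloor-2)$. Then
\begin{equation}\label{eq:block}
s<\kappa(j+3),\qquad\text{and}\qquad D\ge2^{j+2}-2\ge 2^{j+1}\ \text{ if } j>0.
\end{equation}

We now describe an on-line machine. It divides its input into consecutive
\emph{blocks}. At the start of a block it holds the code of the current coset
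and the corresponding $j$, and the block consists of the next $2^j$ letters.

The machine evaluates the block in the manner of a binary counter. It keeps a
stack of entries, each consisting of a level $t$, written in unary, and the
coordinates of a subword of length $2^t$. Each letter is pushed as an entry of
level $0$. Whenever the top two entries have the same level $t$, they are
replaced by their product, at level $t+1$. The block is complete when an entry
of level $j$ appears.

Forming an entry of level $t$, and comparing its level with that of its
neighbour and with $j$, takes time polynomial in $t+1$. There are $2^{j-t}$
such entries, so the total time is $O(2^j)$. The machine then multiplies the
old normal element by the value of the block, computes the new code and the new
$j$, and erases everything else. This takes time polynomial in $s+j$, which is
$O(2^j)$ by \eqref{eq:block}.

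The machine accepts exactly at the ends of those blocks after which the code is
that of $K$. By \eqref{eq:block}, the coset cannot equal $K$ in the interior of
a block. So the machine accepts $\GWP(P,K)$, and it is tidy.

Suppose that $wu\in K$, with $u$ non-empty. Then $wu$ ends at the end of a
block. The time spent on $u$ is at most a constant times the total length of
the blocks that meet $u$. At most one of these also meets $w$. If it has length
$2^j$, then $j>0$, it starts at distance at least $2^{j+1}$ from $K$, and fewer
than $2^j$ of its letters lie in $w$. Hence $\ell(u)>2^j$. The blocks meeting
$u$ therefore have total length at most $2\ell(u)$, and
Proposition~\ref{prop:rt} applies.
\end{proof}

Corollary~\ref{cor:hyp} is the case of Theorem~\ref{thm:nil} in which the only
parabolic subgroup is trivial.

\begin{proof}[Proof of Corollary \ref{cor:par}]
The first assertion is Theorem~\ref{thm:main}(i) with $H=\{1\}$. For the
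second, $H=P_i$ is relatively quasiconvex, and each $P_j\cap H^g$ is either
finite or equal to $P_j$. By Lemma~\ref{lem:closure}(c), each
$\GWP(P_j,P_j\cap H^g)$ is tidy real-time, so Theorem~\ref{thm:main}(i) applies
again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
A limit group is hyperbolic relative to abelian subgroups, and all its finitely
generated subgroups are relatively quasiconvex (see \cite{Dahmani}, and
\cite{Hruska} for the equivalence of definitions). So Theorem~\ref{thm:nil}
applies.

For a lattice, Lemma~\ref{lem:closure}(c) lets us assume that $G$ is
torsion-free. It is hyperbolic relative to its cusp subgroups, which are
abelian. By the tameness and covering theorems \cite{Agol,CG,Canary}, $H$ is
either geometrically finite or a virtual fibre. In the first case $H$ is
relatively quasiconvex \cite[Corollary 1.3]{Hruska}. In the second, some
subgroup $H_0$ of finite index in $H$ is the kernel of a homomorphism
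$G_0\to\mathbb Z$, with $|G:G_0|$ finite. A single counter recognises
$\GWP(G_0,H_0)$ in real time, and Lemma~\ref{lem:closure}(c) finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{thm:cf}}\label{sec:cf}

We use standard facts about the action of $G$ on $G\cup\partial G$; see
\cite{KB}. We may assume that $G$ is non-elementary, since otherwise it is
virtually free. If $H$ is quasiconvex with limit set $\partial G$, then all
bi-infinite geodesics, and hence all of $G$, lie in a bounded neighbourhood of
$H$. So a quasiconvex subgroup of infinite index does satisfy the hypothesis.
Write $B_r$ for the ball of radius $r$ about $1$ in $G$.

The argument in \cite{CHR} requires all large balls far out in the Schreier
graph to be copies of balls in the Cayley graph. We replace this by the
following weaker statement.

\begin{lemma}\label{lem:conj}
There is a finite conjugation-invariant set $E\subseteq G$ such that, for every
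$r$, some $g\in G$ satisfies $H^g\cap B_r\subseteq E$.
\end{lemma}

\begin{proof}
The limit set of $H$ is closed, and attracting fixed points of elements of
infinite order are dense in $\partial G$. So we can choose $t$ of infinite
order whose attracting point $t^+$ is outside the limit set. The stabiliser $S$
of its repelling point $t^-$ contains $\langle t\rangle$ with finite index.
After replacing $t$ by a positive power, we may assume that $\langle t\rangle$
is normal in $S$. Then $t$ is central in $S$, since $S$ fixes $t^-$. No
non-trivial power of $t$ lies in $H$, so $Q=H\cap S$ is finite.

If $s\in S$, then $t^nst^{-n}\in H$ only if $s\in Q$. If $s\notin S$, then
$st^{-n}\to st^-\ne t^-$ as $n\to\infty$, and so $t^nst^{-n}\to t^+$. Hence
$t^nst^{-n}\in H$ for only finitely many $n\ge0$. It follows that, for every
finite $Y\subseteq G$, we have $H^{t^n}\cap Y\subseteq Q$ for all large $n$.

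Let $E$ be the union of the finite conjugacy classes that meet $Q$. For
$q\in Q\setminus E$ and $s\in B_r$, the set $\{b\in G:b^{-1}qb=s\}$ is empty or
a coset of $C_G(q)$, which has infinite index. Finitely many cosets of
subgroups of infinite index cannot cover a group \cite{Neumann}, so some $b$
lies in none of these sets. Choose $n$ with
$H^{t^n}\cap bB_rb^{-1}\subseteq Q$, and put $g=t^nb$. If $s\in H^g\cap B_r$,
then $bsb^{-1}\in Q$. By the choice of $b$ we have $bsb^{-1}\in E$, and so
$s\in E$.
\end{proof}

A closed path in a graph is \emph{$D$-triangulable} if the polygon that
parametrises it can be triangulated by diagonals whose ends map to vertices at
distance at most $D$. By \cite[Theorem 1]{MS} and \cite{Dunwoody}, a finitely
generated group is virtually free if, for some $D$, all closed paths in its
Cayley graph are $D$-triangulable.

Let $\Sigma$ be the Schreier graph of $H$, with base vertex $o$. We triangulate
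its closed paths by the method of \cite{MS,CHR}. Take a grammar for $\GWP(G,H)$
in Chomsky normal form without useless variables, and choose $D\ge1$ such that
every variable derives a word of length at most $D$. Suppose that, in a
derivation of $uvu'$, a variable derives the subword $v$. If that variable also
derives $v_0$, then $uv_0u'\in H$, and so $Huv=Huv_0$. Hence derivation trees
provide $D$-triangulations of all closed paths at $o$.

Now consider any closed path of length at least $4$ in $\Sigma$. Read it, with
label $w'$, from a vertex $q$ on it nearest to $o$, and let $\beta$ label a
geodesic from $o$ to $q$. Take a $D$-triangulation of the path labelled
$\beta w'\beta^{-1}$. If a diagonal joins a vertex $v$ of $\beta$ or
$\beta^{-1}$ to a vertex $v'$ of $w'$, then
\[ d(o,v)+d(v,q)=d(o,q)\le d(o,v')\le d(o,v)+D, \]
so $d(v,q)\le D$. Contracting the boundary arc labelled $\beta^{-1}\beta$ to
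the point $q$, one edge at a time, thus gives a $2D$-triangulation of the
original path.

Finally, let $w$ be a word of length $m\geq4$ representing $1$ in $G$. Choose
$g$ as in Lemma~\ref{lem:conj} for $r=2m+2D$, and take a $2D$-triangulation of
the closed path labelled $w$ at the vertex $Hg$ of $\Sigma$. Suppose that a
diagonal joins the vertices corresponding to prefixes $u$ and $v$ of $w$. Then
$Hguz=Hgv$ for some $z$ with $|z|\le2D$, so
\[ uzv^{-1}\in H^g\cap B_r\subseteq E. \]
Since $E$ is invariant under conjugation, $v^{-1}uz\in E$. So in the Cayley
graph $d(u,v)\le2D+\max_{e\in E}|e|$. This bound is independent of $w$, and
therefore $G$ is virtually free. \qed

\end{document}
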